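\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\frac{\mathrm d}{\mathrm ds}}
\newcommand{\tsw}{t_{\mathrm{sw}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\let\rho\varrho

\title[A constrained Fokker--Planck equation: small-parameter limits]{Hysteresis and peak splitting in the small-parameter limit of a constrained Fokker--Planck equation}
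\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fokker--Planck equation with a double-well potential and a prescribed time-dependent mean, in the limit where the relaxation time $\tau$ and the noise amplitude $\nu$ both vanish.

First, we prove convergence to a rate-independent evolution whenever $\tau\log(1/\nu)\to0$, and we show that this condition is sharp. The result includes all power laws $\tau=\nu^p$ and solves an open problem of Herrmann, Niethammer and Vel\'azquez. Its proof excludes avalanches of particles by means of a log-concavity property created by the noise.

Second, we treat the slow reaction regime $\tau\log(1/\nu)\to a>0$ for increasing constraints. We prove convergence to a two-peak evolution through its splitting and merging events, as long as these are nondegenerate and do not accumulate. The limit retains a memory of the microscopic width and shape of a peak.
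\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{e:FP}
\tau\partial_t\rho=\partial_x\big(\nu^2\partial_x\rho+(H'(x)-\sigma(t))\rho\big),\qquad \rho(0)=\rho^0,
\end{equation}
for a probability density on $\R$. The potential $H$ has two wells, and the multiplier $\sigma$ is determined by the constraint
\begin{equation}\label{e:constraint}
\int x\,\rho(t,x)\dd x=\ell(t),\qquad\text{that is}\qquad \sigma(t)=\int H'(x)\rho(t,x)\dd x+\tau\dot\ell(t).
\end{equation}
The model was proposed in \cite{DJ10,DGH11} to explain the hysteresis of many-particle storage systems such as lithium-ion batteries, where $\ell$ is the state of charge.

Eberle, Niethammer and Schlichting \cite{ENS17} constructed solutions as a constrained Wasserstein gradient flow and proved that they converge to equilibrium once $\ell$ settles down. For two wells their rate is exponentially small in $\nu^{-2}$. This reflects metastability, which is the source of hysteresis when $\ell$ keeps moving. To derive the hysteresis from the model, one has to pass to the limit $\tau,\nu\to0$ for a fixed $\ell$. This limit is our subject.

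According to the formal analysis of Herrmann, Niethammer and Vel\'azquez \cite{HNV12}, it depends on
\begin{equation}\label{e:ah}
a:=\lim\tau\log\frac1\nu\qquad\text{and}\qquad h:=\lim\nu^2\log\frac1\tau ,
\end{equation}
of which at most one is nonzero. To our knowledge, convergence has been proved only in the Kramers regime $0<h<h_c$ \cite{HNV14}, where $h_c$ is the barrier between two wells of equal depth. The scaling $\tau=\nu^p$ with $0<p<2/3$ is listed as an open problem in \cite[Table~1]{HNV12}. The justification of the slow reaction regime $a>0$ is left open in \cite[Section~1]{HNV14}. We obtain the following picture.

In the \emph{rate-independent case} $a=0$, treated in Section~\ref{S:RI}, we prove for every $h\in[0,\infty]$, and without any monotonicity of $\ell$, that
\begin{equation}\label{e:intro}
\rho(t)\to(1-m(t))\,\delta_{x_-}+m(t)\,\delta_{x_+}\qquad\text{locally uniformly in }t
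\end{equation}
(cf.\ Theorem~\ref{thm:RI}). Here $x_\pm$ are the stable solutions of $H'(x)=\sigma$, and the phase fraction $m$ is obtained from $\ell$ by a generalized play operator. The initial data are assumed to be close to an admissible, strictly stable state. The cases $h=0$, which contains all power laws, and $h\ge h_c$ are new.

The difficulty for $h=0$ is that mass is transferred while one peak sits at an inflection point of $H$. Such a state is unstable: without noise, an arbitrarily small perturbation can release an avalanche of macroscopic size (cf.\ Remark~\ref{rem:avalanche}). We therefore have to control the shape of the peak. Near the inflection point the drift is convex, so a particle position is a convex function of the driving noise. By Pr\'ekopa's theorem \cite{Pre73}, the distribution function of the peak is then log-concave. A Liouville theorem for the noiseless equation shows that no avalanche has this property.

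In the \emph{slow reaction case} $0<a<\infty$, treated in Section~\ref{S:slow}, a peak travels a finite distance into the region $\{H''<0\}$, so that \eqref{e:intro} fails. For increasing $\ell$ we justify the scenario of switching, splitting and merging events predicted in \cite{HNV12} (cf.\ Theorem~\ref{thm:slow}). We also find that a peak may reenter the unstable region before it has become Gaussian again. It then splits early, with a shape inherited from the previous splitting. The theorem holds until one of two exact ties occurs in the limit model or splitting times accumulate. We do not exclude these possibilities.

Each splitting is described by the mass splitting problem of \cite{HNV12}, whose well-posedness and long-time behaviour were studied for Gaussian data by Scrobogna and Vel\'azquez \cite{SV15}. We solve it for arbitrary profiles and show that it always ends in a strictly stable state (cf.\ Theorem~\ref{thm:split}). For general solutions of the underlying nonlocal equation, even convergence to equilibrium is delicate and can fail \cite{BS15,PP25}.

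Let us mention that a rate-independent limit with quenched disorder in place of noise was derived in \cite{MT12} for a bilinear $H'$, which has no unstable region. The oscillations caused by such a region are analysed in \cite{HN22}. The logarithmic delay behind the parameter $a$ is familiar from dynamic bifurcations with noise \cite{BG06}.

\section{The fast time scale}\label{S:fast}

\subsection{Setting}
We write $f:=H'$ and denote divided differences by $f[x,y]$ and $f[x,y,z]$. We consider a sequence of solutions with parameters $(\tau_n,\nu_n)\to0$ under the following standing assumption.

\begin{assume}\label{ass}
The potential $H\in C^4(\R)$ is such that $f'$ and $f''$ are bounded and $\liminf_{|x|\to\infty}f'(x)>0$. The function $f'$ has exactly two zeros $p_-<p_+$, and $f''(p_-)<0<f''(p_+)$. The constraint $\ell\in C^1([0,\infty))$ and its derivative are bounded. The initial data have mean $\ell(0)$ and uniformly bounded second moments.
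\end{assume}

The index $n$ is suppressed, also in auxiliary times $r,r'$, which are always deterministic. Unless stated otherwise, limits, $o(1)$ and ``with high probability'' (w.h.p.) refer to $n\to\infty$. Constants $c,C>0$ do not depend on $n$, and we pass to subsequences freely. Measures converge in the Wasserstein distance $W_1$. Since Assumption~\ref{ass} is invariant under $x\mapsto-x$, each statement has a mirror image.

We set $L:=\sup|f'|$, $\sigma^*:=f(p_-)$ and $\sigma_*:=f(p_+)$. The branches of $f^{-1}$ with values in $(-\infty,p_-]$, $[p_-,p_+]$ and $[p_+,\infty)$ are called $x_-$, $x_0$ and $x_+$. We put $q_-:=x_-(\sigma_*)$ and $q_+:=x_+(\sigma^*)$. On $[\sigma_*,\sigma^*]$ the barriers
\[
h_-(\sigma):=\int_{x_-(\sigma)}^{x_0(\sigma)}(f-\sigma)\dd x,\qquad
h_+(\sigma):=\int_{x_0(\sigma)}^{x_+(\sigma)}(\sigma-f)\dd x
\]
are strictly decreasing and strictly increasing, respectively, with $h_-(\sigma^*)=h_+(\sigma_*)=0$. They agree at exactly one point, and $h_c$ is their value there.

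For a probability measure $\mu$ let $M_j(\mu):=\int x^j\dd\mu$ and $\sigma[\mu]:=\int f\dd\mu$. We call $\mu$ an \emph{equilibrium} if $f$ is constant on its support. The set $\cS$ of \emph{stable} equilibria consists of those which do not charge $(p_-,p_+)$. They have the form
\[
\mu=(1-m)\,\delta_{x_-(\sigma)}+m\,\delta_{x_+(\sigma)},\qquad m\in[0,1],
\]
where an atom without mass is omitted, and they are determined by $m$ and $M_1(\mu)$. The set $\cS^\circ$ of \emph{strictly stable} equilibria consists of those which do not charge $[p_-,p_+]$.

The fast time $s=t/\tau$ is written as a subscript: $\rho_s:=\rho(\tau s)$, $\sigma_s:=\sigma(\tau s)$ and $\ell_s:=\ell(\tau s)$. Then $\rho_s$ is the law of the solution of
\begin{equation}\label{e:SDE}
\mathrm dX_s=(\sigma_s-f(X_s))\dd s+\sqrt2\,\nu\dd B_s,\qquad \sigma_s=\EE f(X_s)+\tau\dot\ell(\tau s),
\end{equation}
a McKean--Vlasov equation with Lipschitz coefficients.

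\subsection{The transport equation}
Setting $\tau=\nu=0$ in \eqref{e:SDE} gives an evolution of measures $\mu_s$ with constant mean. Their quantile functions solve, for every $u\in(0,1)$,
\begin{equation}\label{e:T}
\partial_sQ(s,u)=\sigma[\mu_s]-f(Q(s,u)),\qquad \sigma[\mu_s]=\int_0^1f(Q(s,u))\dd u .
\end{equation}
An \emph{entire solution} is one that is defined for all $s\in\R$ and has bounded second moments.

\begin{lem}[Compactness]\label{lem:comp}\leavevmode
\begin{enumerate}[(i)]
\item We have $M_2(\rho_s)+|\sigma_s|\le C$ for all $s\ge0$. In particular, all $\rho_s$ lie in a fixed $W_1$-compact set.
\item If $\rho_r\to\mu$, then $\rho_{r+s}$ converges locally uniformly in $s\geq0$ to the solution of \eqref{e:T} starting at $\mu$. If $r\to\infty$, a subsequence of $\rho_{r+s}$ converges locally uniformly in $s\in\R$ to an entire solution.
\item An entire solution is a constant Dirac mass or is supported in $[q_-,q_+]$. Its limit points for $s\to\pm\infty$ are equilibria.
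\item If $r\to\infty$, $\rho_r\to\mu$ and $\sigma[\mu]\notin(\sigma_*,\sigma^*)$, then $\mu\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i):} From $(x-y)(f(x)-f(y))\ge c(x-y)^2-C$ we get $\ds\Var\rho_s\le-c\Var\rho_s+C$.

\emph{(ii):} Gronwall's inequality gives $W_1(\rho_{r+s},\mu_s)\le e^{2Ls}(W_1(\rho_r,\mu)+C\tau s+C\nu\sqrt s)$. The second claim follows by a diagonal argument.

\emph{(iii):} Let $l$ be the mean, $z>\max\{q_+,l\}$ and $\psi(s):=\int(Q(s,u)-z)_+\dd u$. We have $f\le f(z)$ to the left of $z$ and $f'\ge c$ to its right. Hence
\[
\dot\psi=\iint_{Q(u')\le z<Q(u)}\big(f(Q(u'))-f(Q(u))\big)\dd u\dd u'\le-c\,\mu_s((-\infty,z])\,\psi .
\]
Moreover, $z-l\le\int(z-x)_+\dd\mu_s\le C\mu_s((-\infty,z])^{1/2}$. Thus $\dot\psi\le-c\psi$, and since $\psi$ is bounded on $\R$, it vanishes. So either $\mu_s=\delta_l$, or the support lies to the left of $q_+$. The lower bound is the mirror image. The last claim follows from LaSalle's principle, because $\ds\int H\dd\mu_s=-\int(f-\sigma[\mu_s])^2\dd\mu_s$.

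\emph{(iv):} By (ii) and (iii), $\mu$ is a Dirac mass or $\sigma_*\le f\le\sigma^*$ on its support. In both cases $f=\sigma[\mu]$ on the support, which therefore avoids $(p_-,p_+)$.
\end{proof}

\subsection{Barrier crossings and narrow peaks}
We need the classical Arrhenius bounds in a form that requires no regularity of the multiplier.

\begin{lem}[Barrier crossings]\label{lem:cross}
Suppose that $\sigma_s\ge\bar\sigma$ on $[r,r']$. Let $y_1<y_2$ and $0<\beta<\int_{y_1}^{y_2}(\bar\sigma-f)\dd x$.
\begin{enumerate}[(i)]
\item If $r'-r\le e^{\beta/\nu^2}$, then w.h.p.\ $X$ does not travel from $[y_2,\infty)$ to $y_1$ during $[r,r']$. This only uses the drift on $[y_1,y_2]$.
\item If $r'-r\ge e^{\beta/\nu^2}$, $\bar\sigma\in(\sigma_*,\sigma^*)$, $y_2=x_+(\bar\sigma)$ and $\beta>h_-(\bar\sigma)$, then $X_{r'}>y_1$ w.h.p.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V(x):=\int_{y_1}^x(f-\bar\sigma)$. On nonincreasing functions $\phi$, the generator of $X$ is bounded above by $\nu^2\phi''-V'\phi'$.

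\emph{(i):} Choose $\beta'>\beta$ and a smooth nonincreasing $\chi$ with $\chi=1$ near $y_1$, $\chi=0$ on $[y_2,\infty)$ and $V\le-\beta'$ on the support of $\chi'$. The function $\phi(x):=\int_x^\infty\chi e^{V/\nu^2}$ vanishes on $[y_2,\infty)$ and satisfies
\[
\phi(y_1)\ge c\nu^2,\qquad \nu^2\phi''-V'\phi'\le C\nu^2e^{-\beta'/\nu^2}.
\]
We apply It\^o's formula from the first visit of $[y_2,\infty)$ until the next visit of $y_1$ or the time $r'$. This bounds the probability in question by $Ce^{(\beta-\beta')/\nu^2}$.

\emph{(ii):} After increasing $r$, we may assume $r'-r=e^{\beta/\nu^2}$. The function
\[
\phi(x):=\nu^{-2}\int_x^{y_2}\int_{-\infty}^ye^{(V(y)-V(z))/\nu^2}\dd z\dd y
\]
solves $\nu^2\phi''-V'\phi'=-1$, so it bounds the mean time needed to reach $y_2$ from $x\le y_2$. Since $V(y)-V(z)\le h_-(\bar\sigma)$ for $z\le y\le y_2$, we have $\phi\le C\nu^{-2}e^{h_-(\bar\sigma)/\nu^2}$ on compact sets. As $X_r$ is tight, $X$ visits $[y_2,\infty)$ during $[r,r']$ w.h.p., and (i) applies.
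\end{proof}

A \emph{characteristic} is a solution of $\dot\xi=\sigma_s-f(\xi)$. Characteristics with bounded initial values remain bounded. The deviation $Y:=X-\xi$ solves $\mathrm dY=-\kappa_sY\dd s+\sqrt2\,\nu\dd B$ with $\kappa_s:=f[\xi(s),X_s]$. Let
\[
N:=\sqrt2\,\nu\sup_{r\le s\le r'}|B_s-B_r|,\qquad K(s',s):=\exp\Big(-\int_{s'}^s\kappa\Big).
\]
Variation of constants for $Y_s-\sqrt2\,\nu(B_s-B_r)$ gives the pathwise bound
\begin{equation}\label{e:path}
|Y_s|\le K(r,s)|Y_r|+N\Big(1+\int_r^s|\kappa_{s'}|K(s',s)\dd s'\Big).
\end{equation}
In particular,
\begin{equation}\label{e:contr}
|Y_s|\le K(r,s)|Y_r|+2N\qquad\text{as long as }\kappa\ge0 .
\end{equation}
Note that $N\to0$ in probability if $\nu^2(r'-r)\to0$.

Let $A$ be events with $\PP(A)\to\theta$, and let $\xi_1,\xi_2$ be bounded characteristics. We say that \emph{the peaks are narrow on $[r,r']$} if
\[
\sup_{r\le s\le r'}\big(|X_s-\xi_1(s)|\mathbf 1_A+|X_s-\xi_2(s)|\mathbf 1_{A^c}\big)\to0\qquad\text{in probability.}
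\]
If $\theta\in\{0,1\}$, the empty peak and all conditions involving it are omitted.

\begin{lem}[Motion of narrow peaks]\label{lem:peaks}
If the peaks are narrow on $[r,r']$, then, uniformly on this interval, $W_1(\rho_s,\theta\delta_{\xi_1}+(1-\theta)\delta_{\xi_2})\to0$ and $D:=\xi_2-\xi_1$ satisfies
\begin{equation}\label{e:D}
\dot D=\Phi(D,\ell_s)+o(1),\qquad\Phi(D,l):=f(l-(1-\theta)D)-f(l+\theta D).
\end{equation}
Let in addition $x_1(s),x_2(s)$ be bounded curves with $\dot x_i=o(1)$, $f(x_1)=f(x_2)$, $\theta x_1+(1-\theta)x_2=\ell_s+o(1)$ and
\begin{equation}\label{e:Z}
Z:=(1-\theta)f'(x_1)+\theta f'(x_2)\ge c .
\end{equation}
If $\xi_i-x_i\to0$ at time $r$, then this holds uniformly on $[r,r']$.
\end{lem}

\begin{proof}
The first claim follows from the bound on the second moments. It implies $\theta\xi_1+(1-\theta)\xi_2=\ell_s+o(1)$, which settles the case of a single peak. Together with $\dot D=f(\xi_1)-f(\xi_2)$, it gives \eqref{e:D}. At $D=x_2-x_1$ we have $\Phi=o(1)$ and $\partial_D\Phi=-Z+o(1)$. Hence $x_2-x_1\pm\eps$ are upper and lower barriers for $D$, for every small $\eps>0$ and large $n$.
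\end{proof}

\begin{lem}[Strictly stable states persist]\label{lem:stab}
Let $\rho_r\to\mu\in\cS^\circ$ and $(\tau+\nu^2)(r'-r)\to0$. Then, uniformly on $[r,r']$, the characteristics starting at the atoms of $\mu$ move by $o(1)$, the peaks are narrow, and $\rho_s\to\mu$.
\end{lem}

\begin{proof}
Take $A:=\{X_r<p_-\}$, and choose $\eps$ such that $f'>0$ within distance $2\eps$ of the atoms. Until one of the characteristics has moved by $\eps$, the peaks are narrow by \eqref{e:contr}. Since $Z>0$, Lemma~\ref{lem:peaks} shows that up to this time they have moved by only $o(1)$.
\end{proof}

\section{The rate-independent limit}\label{S:RI}

Throughout this section we assume that $\tau\log(1/\nu)\to0$.

\subsection{The limit model}
Given $h\in[0,\infty]$, we define thresholds $\sigma_\#\le\sigma^\#$ by
\[
h_-(\sigma^\#)=h_+(\sigma_\#)=\min\{h,h_c\}.
\]
Let $\underline m(l)\le\overline m(l)$ be the projections onto $[0,1]$ of
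\[
\frac{l-x_-(\sigma^\#)}{x_+(\sigma^\#)-x_-(\sigma^\#)}\qquad\text{and}\qquad\frac{l-x_-(\sigma_\#)}{x_+(\sigma_\#)-x_-(\sigma_\#)},
\]
respectively. If $\underline m(l)\le m\le\overline m(l)$, there is exactly one element of $\cS$ with mean $l$ and phase fraction $m$.

\begin{defn}[Rate-independent evolution]\label{def:RI}
For $\underline m(\ell(0))\le m^0\le\overline m(\ell(0))$, let $m$ be the output of the generalized play operator (cf.\ \cite[Section~III.2]{Vis94}). This is the continuous function with $m(0)=m^0$ and $\underline m(\ell)\le m\le\overline m(\ell)$ which is nonincreasing on intervals where $m>\underline m(\ell)$ and nondecreasing on intervals where $m<\overline m(\ell)$. We denote by $\bar\rho(t)\in\cS$ the equilibrium with mean $\ell(t)$ and phase fraction $m(t)$.
\end{defn}

For $h=0$ the thresholds are $\sigma_*$ and $\sigma^*$, and the hysteresis loop is maximal. For $h\ge h_c$ the loop collapses to the Maxwell line.

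\subsection{Passing to the limit}

\begin{thm}[Rate-independent limit]\label{thm:RI}
Let Assumption~\ref{ass} hold, and let $\tau\log(1/\nu)\to0$ and $\nu^2\log(1/\tau)\to h\in[0,\infty]$. Suppose that $\rho^0$ converges to an element of $\cS^\circ$ whose phase fraction satisfies $\underline m(\ell(0))\le m^0\le\overline m(\ell(0))$. Then for every $T>0$
\[
\sup_{0\le t\le T}\Big(W_1(\rho(t),\bar\rho(t))+\big|\sigma(t)-\sigma[\bar\rho(t)]\big|\Big)\to0 .
\]
\end{thm}

The main step is the following statement, which is uniform in time and does not involve $h$.

\begin{prop}[Absence of avalanches]\label{prop:noav}
If $\rho^0\to\mu^0\in\cS^\circ$, then $\sup_{s\ge0}\dist(\rho_s,\cS)\to0$.
\end{prop}

\begin{rem}\label{rem:avalanche}
The set $\cS$ is not Lyapunov stable for \eqref{e:T}. Consider two atoms with masses $\theta$ and $1-\theta$ and with mean $p_-$. Their distance solves
\[
\dot D=\Phi(D,p_-)=\tfrac12|f''(p_-)|(2\theta-1)D^2+O(D^3).
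\]
For $\theta\in(\frac12,1)$ this gives an entire solution which emanates from $\delta_{p_-}\in\cS$ and carries the mass $1-\theta$ into the unstable region. Proposition~\ref{prop:noav} says that \eqref{e:FP} never follows such an orbit, even though for $h=0$ it spends macroscopic times near $\cS\setminus\cS^\circ$.
\end{rem}

Since $\tau\log(1/\nu)\to0$, we can fix a window length $S$ with
\begin{equation}\label{e:S}
S/\log(1/\nu)\to\infty\qquad\text{and}\qquad(\tau+\nu)S\to0 .
\end{equation}
We use three lemmas, whose proofs are given in Section~\ref{S:aux}. The first shows that every window contains a time at which the solution is close to $\cS$.

\begin{lem}[Relaxation]\label{lem:relax}
We have $\sup_{r\ge0}\min_{r\le s\le r+S}\dist(\rho_s,\cS)\to0$.
\end{lem}

The second controls the shape of a peak near $p_-$ over time intervals of any length.

\begin{lem}[Log-concavity]\label{lem:logc}
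There are $b\in(p_-,p_+)$ and $\bar\sigma\in(f(b),\sigma^*)$ with the following property. If $\rho_r\to\mu'\in\cS^\circ$, $\rho_{r'}\to\mu$ and $\sigma_s\ge\bar\sigma$ on $[r,r']$, then $x\mapsto\mu((-\infty,x])$ is log-concave on $(-\infty,b)$.
\end{lem}

The third shows that this shape is incompatible with an avalanche.

\begin{lem}[Liouville property]\label{lem:liou}
Let $\mu=(1-m)\delta_{p_-}+m\delta_{q_+}$ with $m<1$. Let $(\mu_s)$ be an entire solution with $\mu_s\to\mu$ as $s\to-\infty$, whose distribution functions are log-concave on $(-\infty,b)$ for $s\le0$. Then $\mu_s=\mu$ for all $s$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:noav}]
By Lemma~\ref{lem:relax} there are times $0=s_0<s_1<\dots$ with $S\le s_{k+1}-s_k\le2S$ and $\sup_k\dist(\rho_{s_k},\cS)\to0$. It suffices to show that
\[
\osc_k:=\max_{s_k\le s\le s_{k+1}}W_1(\rho_s,\rho_{s_k})
\]
tends to zero uniformly in $k$. Let $\eta:=(\sigma^*-\bar\sigma)/2$, and let $\eps>0$ satisfy $4L\eps<\eta$ as well as the mirrored condition. Suppose that along a subsequence there is a first index $k$ with $\osc_k>2\eps$. We may assume $\rho_{s_k}\to\mu\in\cS$. By Lemma~\ref{lem:stab} we have $\mu\notin\cS^\circ$, so by symmetry $\mu=(1-m)\delta_{p_-}+m\delta_{q_+}$ with $m<1$.

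\emph{Step 1: An entire solution.} For $\sigma$ slightly below $\sigma^*$ we have $x_0(\sigma)-p_-\ge c\sqrt{\sigma^*-\sigma}$ and $q_+-x_+(\sigma)\le C(\sigma^*-\sigma)$. Hence there is $\eps'\in(0,\eps)$ such that
\begin{equation}\label{e:mean}
(1-m)x_0(\sigma)+mx_+(\sigma)>M_1(\mu)\qquad\text{for }0<\sigma^*-\sigma\le L\eps' .
\end{equation}
Let $r'\in[s_k,s_{k+1}]$ be the first time with $W_1(\rho_{r'},\mu)=\eps'$. Since $\mu$ is an equilibrium, $r'-s_k\to\infty$ by Lemma~\ref{lem:comp}(ii). Along a subsequence, $\rho_{r'+s}$ converges to an entire solution $\mu_s$. For $s\le0$ it satisfies
\begin{equation}\label{e:anc}
W_1(\mu_s,\mu)\le W_1(\mu_0,\mu)=\eps',\qquad M_1(\mu_s)=M_1(\mu),\qquad\mu_s([p_+,\infty))\ge m .
\end{equation}
The second property follows from $\tau S\to0$. The third follows from Lemma~\ref{lem:cross}(i) on $[s_k,r']$ with $y_1=p_+$ and $y_2=x_+(\bar\sigma)$.

\emph{Step 2: Its shape.} Let $j<k$ be the last index with $\sigma_{s_j}\le\sigma^*-\eta$, and $j:=0$ if there is none. Since $\osc_i\le2\eps$ for $i<k$, we have $\sigma_s\ge\sigma^*-\eta-4L\eps-o(1)\ge\bar\sigma$ on $[s_j,r']$. A limit of $\rho_{s_j}$ is either $\mu^0$ or an element of $\cS$ with multiplier in $[\bar\sigma,\sigma^*-\eta]$. In both cases it is strictly stable. By Lemma~\ref{lem:logc}, the distribution function of $\mu_s$ is log-concave on $(-\infty,b)$ for all $s\le0$.

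\emph{Step 3: Its past.} Let $\hat\mu$ be a limit point of $\mu_s$ as $s\to-\infty$. It is an equilibrium supported in $[q_-,q_+]$, and it inherits \eqref{e:anc} and the log-concavity. In particular, $\hat\sigma:=\sigma[\hat\mu]\in[\sigma^*-L\eps',\sigma^*]$.

Suppose that $\hat\sigma<\sigma^*$. Since $x_0(\hat\sigma)<b$, log-concavity prevents $\hat\mu$ from charging both $x_-(\hat\sigma)$ and $x_0(\hat\sigma)$. By \eqref{e:mean} and \eqref{e:anc}, it has to charge $x_-(\hat\sigma)$. Thus $\hat\mu\in\cS^\circ$. A diagonal argument gives times $r\in[s_k,r']$ with $\rho_r\to\hat\mu$. Lemma~\ref{lem:stab} on $[r,s_{k+1}]$ then yields $\osc_k\le\eps'+o(1)$, which is false.

Therefore $\hat\sigma=\sigma^*$, and $\hat\mu=\mu$ because the means agree. We have shown that $\mu_s\to\mu$ as $s\to-\infty$. Lemma~\ref{lem:liou} gives $\mu_0=\mu$, which contradicts \eqref{e:anc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RI}]
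Let $m_\nu(t):=\int\chi\dd\rho(t)$, where $\chi$ is continuous and monotone, with $\chi=0$ on $(-\infty,p_-]$ and $\chi=1$ on $[p_+,\infty)$. By Proposition~\ref{prop:noav} and compactness, it suffices to prove $m_\nu\to m$ uniformly on $[0,T]$. We use repeatedly that $m_\nu(t)=\rho(t)((y,\infty))+o(1)$ for each $y\in(p_-,p_+)$.

An element of $\cS$ with mean $l$ and multiplier at most $\sigma^\#$ has phase fraction at least $\underline m(l)$. The same holds for $\sigma_\#$ and $\overline m$. By compactness, for every $\eps>0$ there is $c>0$ such that for large $n$
\begin{equation}\label{e:thr}
m_\nu\le\underline m(\ell)-\eps\ \Rightarrow\ \sigma\ge\sigma^\#+c,\qquad
m_\nu\le\overline m(\ell)-\eps\ \Rightarrow\ \sigma\ge\sigma_\#+c .
\end{equation}

\emph{Step 1: We have $m_\nu\ge\underline m(\ell)-o(1)$ uniformly.} If $h=0$, the inequality holds for every element of $\cS$. Let $h>0$ and suppose that the claim fails. Then there are $\eps>0$ and intervals $[t_1,t_2]$ on which $m_\nu-\underline m(\ell)\le-\eps$, with the values $-\eps$ at $t_1$ and $-2\eps$ at $t_2$. By \eqref{e:thr}, $\sigma\ge\sigma'$ on $[t_1,t_2]$ for some $\sigma'\in(\sigma^\#,\sigma^*)$. We choose $\beta$ with
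\[
h_-(\sigma')<\beta<\min\{h,h_c\}\le h_+(\sigma')
\]
and apply Lemma~\ref{lem:cross} with $y_1=x_0(\sigma')$. If $t_2-t_1\ge\tau e^{\beta/\nu^2}$, part (ii) gives $m_\nu(t_2)\to1$, which is impossible. Otherwise $t_2-t_1\to0$. Part (i), with $y_2$ slightly below $x_+(\sigma')$, gives $m_\nu(t_2)\ge m_\nu(t_1)-o(1)$, which is also impossible.

The mirror image is $m_\nu\le\overline m(\ell)+o(1)$. This completes the proof for $h\ge h_c$, where $\underline m=\overline m$.

\emph{Step 2: The flow rule for $h<h_c$.} Suppose that $m_\nu-m\le-\eps$ on $[t_1,t_2]\subset[0,T]$, with the values $-\eps$ at $t_1$ and $-2\eps$ at $t_2$. By Step~1 we have $m>\underline m(\ell)$ there, so $m(t_2)\le m(t_1)$. By \eqref{e:thr} we have $\sigma\ge\sigma'$ there for some $\sigma'\in(\sigma_\#,\sigma^*)$. For $h<\beta<h_+(\sigma')$ and large $n$ we have $T/\tau\le e^{\beta/\nu^2}$. As before, Lemma~\ref{lem:cross}(i) gives $m_\nu(t_2)\ge m_\nu(t_1)-o(1)$, a contradiction. Hence $m_\nu\ge m-o(1)$, and the upper bound is the mirror image.
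\end{proof}

\subsection{Proofs of the auxiliary Lemmas~\ref{lem:relax}--\ref{lem:liou}}\label{S:aux}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Suppose that $\dist(\rho_s,\cS)\ge\eps$ on $[r,r+S]$, and set $r_j:=r+jS/4$. By Lemma~\ref{lem:comp}(iv), on $[r_1,r_4]$ the multiplier stays in a fixed interval $[\sigma',\sigma'']\subset(\sigma_*,\sigma^*)$. Let $I\subset(p_-,p_+)$ be a compact interval whose interior contains $I_0:=[x_0(\sigma''),x_0(\sigma')]$. Then $f'\le-c$ on $I$.

We claim that w.h.p.\ $X$ does not stay in $I$ throughout $[r_1,r_2]$. Condition on $X_{r_1}$, on the bridge of $B$ over $[r_1,r_1+1]$ and on the later increments of $B$. The path is then a function of the independent standard Gaussian $B_{r_1+1}-B_{r_1}$. For two values $g<g'$ of this variable, the difference $\Delta\ge0$ of the paths satisfies $\dot\Delta\ge-L\Delta+\sqrt2\,\nu(g'-g)$ on $[r_1,r_1+1]$. If both paths stay in $I$, then $\dot\Delta\ge c\Delta$ afterwards, and so $g'-g\le C\nu^{-1}e^{-cS/4}$. This tends to zero by \eqref{e:S}, and the claim follows.

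On $I\setminus I_0$ the drift points away from $I_0$. By Lemma~\ref{lem:cross}(i) and its mirror image, $X$ therefore avoids a fixed neighbourhood of $I_0$ during $[r_2,r_4]$ w.h.p. Take an entire solution arising from $\rho_{r_3+s}$, and one of its limit points for $s\to\infty$. This is an equilibrium with multiplier in $[\sigma',\sigma'']$ which does not charge $I_0$. So it belongs to $\cS$, although its distance from $\cS$ is at least $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logc}]
Choose $\delta>0$ such that $f''<0$ on $I:=[p_--2\delta,p_-+2\delta]\subset(q_-,p_+)$. Set $b:=p_-+\delta$ and $\sigma':=\max f(p_-\pm\delta)$. Let $\beta>0$ be smaller than the integrals of $\sigma'-f$ over $[p_--2\delta,p_--\delta]$ and over $[b,b+\delta]$. Finally, choose $\bar\sigma\in(\sigma',\sigma^*)$ with $h_-(\bar\sigma)<\beta$.

If $r'-r\le S$, then $\mu=\mu'$ by Lemma~\ref{lem:stab}, so $\mu$ has at most one atom and no other mass in $(-\infty,b)$. If $r'-r\ge e^{\beta/\nu^2}$, then $\mu((-\infty,b))=0$ by Lemma~\ref{lem:cross}(ii). Hence we assume $S\le r'-r\le e^{\beta/\nu^2}$.

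Let $A:=\{X_r<p_-\}$. By Lemma~\ref{lem:cross}(i), we have $X_{r'}>b$ w.h.p.\ on $A^c$. So we may assume that $\mu'$ has a left atom $x'$, which lies in $(p_--\delta,p_-)$. Let $\tilde f$ be the concave $C^1$ function that equals $f$ on $I$ and is affine on either side of $I$. Let $\tilde X$ solve
\[
\mathrm d\tilde X=(\sigma_s-\tilde f(\tilde X))\dd s+\sqrt2\,\nu\dd\tilde B,\qquad\tilde X_r=x' .
\]

\emph{Step 1: The distribution function of $\tilde X_{r'}$ is log-concave.} We fix $n$ and propagate convexity through the Euler scheme, as is common in convex ordering (cf.\ \cite{Pag16}). For a step size $\Delta<1/L$, the map $x\mapsto x+\Delta(\sigma_s-\tilde f(x))$ is convex and increasing. By induction, the endpoint of the scheme is a convex function $\Psi(g)$ of the Gaussian vector $g$ of increments. Thus the set $\{(x,g):\Psi(g)\le x\}$ is convex. By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave, so $x\mapsto\PP(\Psi(g)\le x)$ is log-concave. Log-concavity of distribution functions passes to weak limits, first at continuity points and then everywhere by right continuity.

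\emph{Step 2: Coupling.} We use the reflection coupling \cite{LR86}: $\mathrm d\tilde B=-\mathrm dB$ until $X$ and $\tilde X$ meet, and $\mathrm d\tilde B=\mathrm dB$ afterwards. Then $\tilde B$ is a Brownian motion independent of $X_r$, so $\tilde X$ is independent of $A$.

By Lemma~\ref{lem:stab} and \eqref{e:contr}, w.h.p.\ on $A$ both processes stay during $[r,r+S]$ in a neighbourhood of $x'$ on which $\tilde f'=f'\ge c$. As long as they have not met,
\[
0<e^{c(s-r)}|X_s-\tilde X_s|\le|X_r-x'|\pm2\sqrt2\,\nu\int_r^se^{c(s'-r)}\dd B_{s'},
\]
with the sign of $X_r-x'$. The last term is a time-changed Brownian motion, and by \eqref{e:S} its variance at $s=r+S$ tends to infinity. Hence w.h.p.\ on $A$ the processes meet before $r+S$.

From then on they coincide until they leave $I$. We apply Lemma~\ref{lem:cross}(i) to both. W.h.p.\ they do not leave $I$ on the left, and if they leave it on the right, neither returns to $b$. Consequently,
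\[
\PP(X_{r'}\le x)=\PP(A)\,\PP(\tilde X_{r'}\le x)+o(1)\qquad\text{for all }x<b,
\]
and the claim follows from Step~1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liou}]
We shift $x$ so that $p_-=0$ and set $\theta:=1-m$. As $s\to-\infty$, we have $Q(s,u)\to0$ for $u<\theta$ and $Q(s,u)\to q_+$ for $u>\theta$. Near $q_+$ distances between characteristics are nonincreasing, so all characteristics with $u>\theta$ coincide. We write them as $q_+-z(s)$, where $z\ge0$ by Lemma~\ref{lem:comp}(iii), and we put $z:=0$ if $m=0$. The constraint reads
\begin{equation}\label{e:L1}
\int_0^\theta Q(s,u)\dd u=mz(s).
\end{equation}
If $m>0$ and $y=Q(\cdot,u)$ with $u<\theta$, then for very negative $s$
\begin{equation}\label{e:L2}
\dot y+\dot z=f(q_+-z)-f(y)\le-cz+Cy^2 .
\end{equation}

Suppose that $Q(s,\cdot)$ is not constant on $(0,\theta)$. Then there are $u_1<u_2<u_3<\theta$ such that $Q_i:=Q(\cdot,u_i)$ satisfy $Q_1<Q_2$ at all times. Let
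\[
y:=Q_1,\qquad d:=Q_3-Q_1,\qquad R:=\frac{Q_3-Q_2}{Q_2-Q_1},
\]
and consider $s\le s_0$ with $s_0$ very negative. Log-concavity implies that $Q(s,u)$ is a convex function of $\log u$ for $u\le u_3$. This has two consequences.

First, $R\ge\log(u_3/u_2)/\log(u_2/u_1)>0$. On the other hand,
\[
\ds\log R=f[Q_1,Q_2]-f[Q_2,Q_3]=-d\,f[Q_1,Q_2,Q_3]\ge cd .
\]
Hence $\int_{-\infty}^{s_0}d\dd s<\infty$.

Second, $Q(s,u)\ge y-Cd\log(u_1/u)$ for $u<u_1$. Together with \eqref{e:L1}, this gives $y_+\le C(d+z)$. Since $f'(0)=0>f''(0)$, we obtain
\[
\ds\log d=-f[Q_1,Q_3]\le Cd-f'(y)\le C(d+y_+)-c|y|\le C(d+z)-c|y| .
\]
By \eqref{e:L2} we have $\int_s^{s_0}z\le C+C\int_s^{s_0}y^2$. Since $|y|$ is small, it follows that
\[
\log d(s_0)-\log d(s)\le C+\int_s^{s_0}(Cy^2-c|y|)\le C .
\]
This contradicts $d(s)\to0$ as $s\to-\infty$.

Therefore $Q=y(s)$ on $(0,\theta)$, with $\theta y=mz\ge0$. For $m=0$ we are done. For $m>0$, \eqref{e:L2} shows that $y+z$ is nonincreasing near $-\infty$. It is nonnegative and tends to zero there, so it vanishes. Thus $\mu_s=\mu$ for very negative $s$, and hence for all $s$.
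\end{proof}

\section{Slow reactions}\label{S:slow}

\subsection{The mass splitting problem}
An \emph{unstable state} is an equilibrium $\theta\delta_{x_1}+(1-\theta)\delta_{x_2}$ with $\theta\in(0,1]$, $x_1\in(p_-,p_+)$, $x_2=x_+(f(x_1))$ and $Z>0$, where $Z$ is defined in \eqref{e:Z}. A \emph{profile} is a continuous, strictly increasing function $P:(0,1)\to\R$ with $P(\frac12)=0$ and $P(\frac34)=1$. No integrability is required. We write $P_G$ for the profile that is the quantile function of a Gaussian. The shape of a left peak of mass $\theta$ is described by
\[
\Pi_\theta Q(s,u):=\frac{Q(s,\theta u)-Q(s,\theta/2)}{Q(s,3\theta/4)-Q(s,\theta/2)},\qquad u\in(0,1).
\]

\begin{thm}[Mass splitting]\label{thm:split}
Let $\mu$ be an unstable state and $P$ a profile. Up to a time shift, there is exactly one entire solution with $\mu_s\to\mu$ and $\Pi_\theta Q(s,\cdot)\to P$ pointwise as $s\to-\infty$.

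As $s\to+\infty$, this solution converges to some $\mu'\in\cS^\circ$ whose left atom has mass $\theta'\le\theta$. If $\theta'>0$, then $\Pi_{\theta'}Q(s,\cdot)$ converges locally uniformly to a profile $P'$.
\end{thm}

\begin{proof}
\emph{Step 1: The width as time variable.} Consider such a solution and let $l:=M_1(\mu)$. Put $\xi:=Q(\cdot,\theta/2)$ and $e^\omega:=Q(\cdot,3\theta/4)-\xi$. As in the proof of Lemma~\ref{lem:liou}, the labels $u>\theta$ follow a single characteristic $\xi+D$. For very negative $s$, the derivative $\dot\omega=-f[\xi,\xi+e^\omega]$ is close to $|f'(x_1)|$, so we may use $\omega$ as time. Then $D$ and the functions $Q(\cdot,\theta u)-\xi$ solve
\begin{equation}\label{e:G}
y'=G(\omega,\xi,y):=\frac{f(\xi+y)-f(\xi)}{f[\xi,\xi+e^\omega]}=y+y(y-e^\omega)\gamma .
\end{equation}
Here $\gamma:=f[\xi,\xi+e^\omega,\xi+y]/f[\xi,\xi+e^\omega]$ is bounded and Lipschitz in $(\xi,y)$ for bounded $y$, $\xi$ near $x_1$ and very negative $\omega$.

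The function $v=e^{-\omega}y$ solves $v'=e^\omega v(v-1)\gamma$. Hence, given $\xi(\cdot)$ and $\pi\in\R$, there is exactly one solution $y_\pi$ of \eqref{e:G} with $e^{-\omega}y_\pi\to\pi$ as $\omega\to-\infty$. It is continuous and strictly increasing in $\pi$. It is bounded uniformly in $\pi$, because $yG<0$ for large $|y|$. The asymptotic condition and the constraint become $Q(\cdot,\theta u)=\xi+y_{P(u)}$ and
\begin{equation}\label{e:fix}
\xi=l-J-(1-\theta)D,\qquad J=\theta\int_0^1y_{P(u)}\dd u ,
\end{equation}
with $J\to0$ and $D\to x_2-x_1$ as $\omega\to-\infty$. For $\theta=1$ the variable $D$ is omitted.

Conversely, take a solution of \eqref{e:G} and \eqref{e:fix} on a half-line and undo the time change. This gives a monotone $Q$ with constant mean, for which $\partial_sQ+f(Q)$ does not depend on $u$. So $Q$ solves \eqref{e:T}, and it extends to an entire solution with the required asymptotics.

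\emph{Step 2: Existence and uniqueness.} Let $\mathcal B$ be the set of continuous $J$ on $(-\infty,\omega_0]$ with $J(-\infty)=0$ and $\|J\|_\infty\le\eps$. At $J=0$ and $D=x_2-x_1$, the right-hand side of
\[
D'=G(\omega,l-J-(1-\theta)D,D)
\]
vanishes, and its derivative in $D$ is $Z/f[x_1,x_1+e^\omega]\le-c$. So for small $\eps$ and very negative $\omega_0$, each $J\in\mathcal B$ determines a unique solution $D$ that stays near $x_2-x_1$, and this solution tends to $x_2-x_1$. The resulting $\xi$ satisfies $\|\xi-x_1\|_\infty\le C\eps$ and $\|\xi-\tilde\xi\|_\infty\le C\|J-\tilde J\|_\infty$.

We claim that, with $C$ independent of $\pi$ and $\omega_0$,
\begin{equation}\label{e:ypi}
|y_\pi|\le C\min\{1,|\pi|e^\omega\},\qquad|y_\pi-\tilde y_\pi|\le C\min\{1,|\pi|e^\omega\}\,\|\xi-\tilde\xi\|_\infty .
\end{equation}
Let $\pi\ne0$ and fix a small $\delta>0$. While $|\pi|e^\omega\le\delta$, the equation $(\log|v|)'=(y-e^\omega)\gamma$ gives $\frac12\le v/\pi\le2$. It also gives
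\[
|(\log(y_\pi/\tilde y_\pi))'|\le C|\pi|e^\omega|\log(y_\pi/\tilde y_\pi)|+C(|\pi|+1)e^\omega\|\xi-\tilde\xi\|_\infty ,
\]
and Gronwall's inequality proves \eqref{e:ypi} in this range. When $|\pi|e^\omega=\delta$, both solutions have the same sign and modulus in $[\delta/2,2\delta]$.

If $\eps$ and $e^{\omega_0}$ are small in terms of $\delta$, then $G$ is $C^1$-close in $y$ to $(f(x_1+y)-f(x_1))/f'(x_1)$. On each side of the origin this vector field has exactly one zero, which is simple and attracting. After a time bounded independently of $\pi$, both solutions are therefore trapped in the same interval, on which $\partial_yG\le-c$. This proves \eqref{e:ypi}.

By \eqref{e:ypi}, the values and the Lipschitz constant of the map $J\mapsto\theta\int y_{P(u)}\dd u$ are bounded by $C\int_0^1\min\{1,|P|e^{\omega_0}\}\dd u$. This tends to zero as $\omega_0\to-\infty$, so the map is a contraction of $\mathcal B$ for all sufficiently negative $\omega_0$. Existence follows. Any two solutions belong to $\mathcal B$ for some such $\omega_0$, which gives uniqueness. Note that $Q(s,\cdot)$ is continuous and strictly increasing on $(0,\theta)$.

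\emph{Step 3: Convergence.} By Lemma~\ref{lem:comp}(iii) we have $q_-\le Q\le q_+$, and so $\sigma_*\le\sigma[\mu_s]\le\sigma^*$. Thus $(-\infty,p_-]$ and $[p_+,\infty)$ are forward invariant. There are $\theta'\le\theta''\le\theta$ such that the labels $u<\theta'$ eventually enter the first set, the labels $u>\theta''$ eventually enter the second, and those in between stay in $(p_-,p_+)$.

Distances between the latter increase. If $\theta'<\theta''$, every limit point of $\mu_s$ would thus have infinite support, which is impossible for an equilibrium. So $\theta'=\theta''$, and the only possible limit point is the element $\mu'\in\cS$ with mean $l$ and left mass $\theta'$.

\emph{Step 4: The limit is strictly stable.} Suppose that $\mu'$ charges $p_-$, and shift $x$ so that $p_-=0$. Since $Q\le q_+$, the constraint gives $\int_0^{\theta'}Q\dd u\ge0$. The function $y(s):=\lim_{u\uparrow\theta'}Q(s,u)$ is a characteristic. With $d_u:=y-Q(\cdot,u)>0$ for $u<\theta'$, we get
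\begin{equation}\label{e:top}
\theta'y\ge\int_0^{\theta'}d_u\dd u>0 .
\end{equation}
For each $b'\in(0,p_+)$, the set $(b',\infty)$ is forward invariant at large times. If $y$ were in this set at such a time, then so would be $Q(\cdot,u)$ for some $u<\theta'$, although $Q(s,u)\to0$. Hence $y\to0$ and $d_u\to0$ as $s\to\infty$. By Taylor expansion,
\begin{equation}\label{e:du}
\ds\log d_u=-f[y-d_u,y]=|f''(0)|\big(y-\tfrac12d_u\big)+o(y+d_u)\qquad\text{as }s\to\infty .
\end{equation}
In particular $\dot d_u\ge-Cd_u^2$, and so $\int^\infty d_u\dd s=\infty$. For $u<u'<\theta'$ and large $s$, the ratio $R:=d_u/d_{u'}\ge1$ satisfies
\[
\ds\log R=(d_u-d_{u'})\,f[y-d_u,y-d_{u'},y]\le-c(R-1)d_{u'} .
\]
Therefore $R\to1$. Fatou's lemma and \eqref{e:top} now give $\liminf_{s\to\infty}y/d_u\ge1$. By \eqref{e:du}, $d_u$ is eventually increasing, which contradicts $d_u\to0$.

If $\mu'$ charges $p_+$, then $\theta'<\theta$, because $\theta q_-+(1-\theta)p_+<l$. So $Q(s,u)>\lim_{u'\downarrow\theta'}Q(s,u')$ for all $u>\theta'$, and the mirrored argument applies.

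\emph{Step 5: The outgoing profile.} For labels in a compact subset of $(0,\theta')$, the characteristics converge to a point where $f'>0$, so their distances decay exponentially. For two such labels $u<u'$, the logarithmic derivative of
\[
\frac{Q(s,u')-Q(s,u)}{Q(s,3\theta'/4)-Q(s,\theta'/2)}
\]
is a difference of two divided differences of $f$. It therefore decays exponentially, uniformly in $u$ and $u'$. Hence $\Pi_{\theta'}Q$ converges locally uniformly to a continuous and strictly increasing function.
\end{proof}

\subsection{The limit model}
The following hypotheses correspond to the setting of \cite{HNV12}. The last one is taken from their condition (A3).

\begin{assume}\label{ass:slow}
We have $\tau\log(1/\nu)\to a\in(0,\infty)$ and $\Var\rho^0\le C\nu^2$. The constraint is strictly increasing, with $\ell(0)<p_-$ and $\sup\ell>q_+$. The function $x_+\circ f$ is concave on $(p_-,p_+)$.
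\end{assume}

We construct the limit $\bar\rho$ in stages. Stage $k$ starts at a time $t_k$ with a left mass $\theta=\theta_k>0$, a profile $P_k$ and a number $w_k$, where $e^{-w_k/\tau}$ is the order of the width of the left peak. We set $t_0=0$, $\theta_0=1$, $P_0=P_G$ and $w_0=a$, and $w_k=0$ for $k\ge1$.

\emph{Transport.} Let $\Lambda(x):=\theta x+(1-\theta)x_+(f(x))$ on $[q_-,p_+]$, or on $(-\infty,p_+]$ if $\theta=1$. By Assumption~\ref{ass:slow}, $\Lambda'>0$ to the left of the smallest maximizer $\hat x\in(p_-,p_+]$. Define $\hat t$ by $\ell(\hat t)=\Lambda(\hat x)\ge p_+$. For $t_k\le t<\hat t$, let $x_1(t)<\hat x$ solve $\Lambda(x_1)=\ell(t)$, and let $x_2:=x_+(f(x_1))$. Along this branch $Z=\Lambda'(x_1)f'(x_2)>0$. Until the end of the stage we put
\[
\bar\rho(t):=\theta\delta_{x_1(t)}+(1-\theta)\delta_{x_2(t)} .
\]

\emph{Switching.} The left peak contracts until the time $\tsw$ at which $x_1=p_-$. Let
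\[
\alpha_k:=w_k+\int_{t_k}^{\tsw}f'(x_1)\dd t,\qquad
P_k^*:=\begin{cases}P_G&\text{if }\alpha_k>a,\\P_k&\text{if }\alpha_k<a.\end{cases}
\]
The stage ends at the solution $t_{k+1}\in(\tsw,\hat t\,]$ of
\begin{equation}\label{e:tsplit}
\int_{\tsw}^{t_{k+1}}|f'(x_1)|\dd t=\min\{a,\alpha_k\},
\end{equation}
or at $\hat t$ if there is no such solution.

\emph{Merging.} If \eqref{e:tsplit} has no solution, we put $\bar\rho(t):=\delta_{\ell(t)}$ for all $t\ge\hat t$.

\emph{Splitting.} If $t_{k+1}<\hat t$ and $\alpha_k\ne a$, we apply Theorem~\ref{thm:split} to $\bar\rho(t_{k+1}-)$ and $P_k^*$. If $\theta'=0$, we put $\bar\rho(t):=\delta_{\ell(t)}$ for all $t\ge t_{k+1}$. Otherwise the next stage starts from $\mu'$ with $\theta_{k+1}:=\theta'$ and $P_{k+1}:=P'$. It is well defined because $\mu'\in\cS^\circ$.

In the two remaining cases, namely $t_{k+1}=\hat t$, or $t_{k+1}<\hat t$ with $\alpha_k=a$, we stop and set $T^*:=t_{k+1}$. If there are infinitely many stages, we set $T^*:=\lim t_k$. In all other cases $T^*:=\infty$.

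\subsection{Passing to the limit}

\begin{thm}[Slow reaction limit]\label{thm:slow}
Under Assumptions~\ref{ass} and~\ref{ass:slow}, we have $W_1(\rho(t),\bar\rho(t))\to0$ and $\sigma(t)\to\sigma[\bar\rho(t)]$, uniformly on compact subsets of $[0,T^*)$ that contain no splitting or merging time.
\end{thm}

\begin{rem}[Sharpness of Theorem~\ref{thm:RI}]
We always have $\alpha_0>a$. Let $a_c:=\int_{\{p_-<\ell<p_+\}}|f'(\ell)|\dd t$. For $a>a_c$ we get $T^*=\infty$ and $\bar\rho=\delta_\ell$. The same limit arises for $a=\infty$, since $\Var\rho(t)\le C\nu^2e^{2Lt/\tau}$. For $a<a_c$ the peak splits inside the unstable region, and $T^*>t_1$. In each case the limit lies outside $\cS$ during a time interval. The condition $\tau\log(1/\nu)\to0$ in Theorem~\ref{thm:RI} is therefore necessary.
\end{rem}

\begin{rem}[Memory]
If $\alpha_k>a$, the peak shrinks to the noise level before switching and forgets its past. The case $\alpha_k<a$ also occurs. For $a<a_c$ we have $\theta_1>0$, because in Step~2 above $\xi+y_\pi<p_-$ at $\omega_0$ for very negative $\pi$. The data of stage~$1$ depend only on $\ell|_{[0,t_1]}$, and $\alpha_1$ is arbitrarily small if $\ell$ is steep enough after $t_1$.
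\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
It suffices to prove convergence along a subsequence of any given subsequence. Let $Q^\rho(s,\cdot)$ be the quantile function of $\rho_s$. We argue by induction over the stages. The hypothesis for stage $k\ge1$ is that there are times $r$, points $\xi^0\to x_1(t_k)$ and widths $\lambda_0\to0$ such that, for all $u\in(0,1)$,
\begin{equation}\label{e:IH}
\tau r\to t_k,\quad\rho_r\to\bar\rho(t_k),\quad\tau\log\lambda_0\to-w_k,\quad\frac{Q^\rho(r,\theta u)-\xi^0}{\lambda_0}\to P_k(u).
\end{equation}
For $k=0$, the first three properties hold with $r=0$, $\xi^0=\ell(0)$ and $\lambda_0=\nu$.

We restart the process from $X_r=Q^\rho(r,U)$, with $U$ uniform on $(0,1)$, and set $A:=\{U<\theta\}$. Let $\xi_1,\xi_2$ be the characteristics starting at $\xi^0$ and $x_2(t_k)$, and let $Y:=X-\xi_1$. All statements about $Y$ are conditional on $A$. The variable $Y_r/\lambda_0$ is tight, also for $k=0$. On time intervals of length $C/\tau$ we have $N\le\nu/\tau$ w.h.p. Where needed, the curves $x_i$ are continued slightly beyond the stage along their branch. We put
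\[
\Gamma(s):=\exp\Big(-\int_r^sf'(\xi_1)\Big),\qquad\Gamma_*(s):=\max_{[r,s]}\frac1\Gamma .
\]

\emph{Step 1: Transport.} Fix $\bar t$ strictly between $\tsw$ and the end of the stage, and let $\bar s:=\bar t/\tau$. Let $r'$ be the first time at which $|\xi_i(s)-x_i(\tau s)|=\eps$ for some $i$, or $\bar s$ if this is earlier. For small $\eps$ we have on $[r,r']$
\begin{equation}\label{e:Gam}
\nu\Gamma\Gamma_*\le e^{-c/\tau},\qquad\lambda_0\Big(\sup\Gamma+\int_r^{r'}\Gamma\Big)\to0 .
\end{equation}
Indeed, $\tau\log(\Gamma\Gamma_*)\le\int_{\tsw}^{\bar t}|f'(x_1)|+C\eps<a$. This gives the first bound, and for $k=0$ also the second. For $k\ge1$, \eqref{e:tsplit} shows that the averages of $f'(x_1)$ over $[t_k,t]$ with $t\le\bar t$ have a positive lower bound. So in this case $\Gamma(s)\le e^{-c(s-r)}$.

Since $|\kappa_s-f'(\xi_1)|\le C|Y_s|$, estimate \eqref{e:path} gives w.h.p.
\begin{equation}\label{e:Y}
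|Y_s|\le C\,\Gamma(s)\big(|Y_r|+\nu\tau^{-2}\Gamma_*(s)\big)\qquad\text{as long as }\int_r^s|Y|\le1 .
\end{equation}
By \eqref{e:Gam}, the supremum and the integral of the right-hand side tend to zero in probability. Hence \eqref{e:Y} holds w.h.p.\ on all of $[r,r']$. The right peak is controlled by \eqref{e:contr}. So the peaks are narrow, and Lemma~\ref{lem:peaks} yields $r'=\bar s$ and $\xi_i(s)-x_i(\tau s)\to0$ uniformly. This proves convergence within the stage.

It also gives $\tau\log\Gamma_*(\bar s)\to\alpha_k-w_k$ and
\begin{equation}\label{e:width}
\tau\log\Big(\Gamma(\bar s)\max\{\lambda_0,\nu\Gamma_*(\bar s)\}\Big)\to\int_{\tsw}^{\bar t}|f'(x_1)|\dd t-\min\{a,\alpha_k\}.
\end{equation}

\emph{Step 2: Merging.} Suppose that \eqref{e:tsplit} has no solution. By \eqref{e:Y}, \eqref{e:width} and \eqref{e:contr}, the deviations of both peaks at time $\bar s$ are w.h.p.\ at most $e^{-c/\tau}$, where $c$ stays bounded away from zero as $\bar t\uparrow\hat t$. By \eqref{e:path} and $|\kappa|\le L$, the peaks remain narrow for a further macroscopic time that does not depend on $\bar t$. Hence they are narrow up to some $t'>\hat t$.

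Let $\theta<1$ and $l>\Lambda(\hat x)\ge p_+$. A zero $D>0$ of $\Phi(\cdot,l)$ would give a solution of $\Lambda(x)=l$, which does not exist. Since $\Phi(D,l)<0$ for large $D$, this holds for all $D>0$. By \eqref{e:D}, $D\to0$ locally uniformly for $t\in(\hat t,t']$. So $\rho(t)\to\delta_{\ell(t)}$ there, and for $\theta=1$ this follows from narrowness alone. A single peak at $\ell(t)>p_+$ stays narrow on bounded macroscopic time intervals, by \eqref{e:contr} and the argument of Lemma~\ref{lem:stab}. This completes the merging case.

From now on we assume that the stage ends with a splitting.

\emph{Step 3: Selection of the profile.} By variation of constants,
\begin{equation}\label{e:duh}
\frac{Y_s}{\Gamma(s)}=Y_r+\sqrt2\,\nu\int_r^s\frac{\mathrm dB}{\Gamma}+O\Big(\int_r^s\frac{Y^2}{\Gamma}\Big).
\end{equation}
At $s=\bar s$, the Wiener integral term is independent of $U$ and has the law of $\lambda_1P_G(U)$ for some $\lambda_1>0$. Since $\log\Gamma$ is Lipschitz,
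\[
c\,\nu\Gamma_*(\bar s)\le\lambda_1\le C\nu\tau^{-1/2}\Gamma_*(\bar s),\qquad\text{so that}\qquad\tau\log(\lambda_1/\lambda_0)\to\alpha_k-a\neq0 .
\]
By \eqref{e:Y} and \eqref{e:Gam}, the last term in \eqref{e:duh} is w.h.p.\ at most $CY_r^2\int\Gamma+C\tau^{-5}e^{-c/\tau}\lambda_1$. In probability this is $o(\lambda_0+\lambda_1)$. With $\lambda(s):=\Gamma(s)\max\{\lambda_0,\lambda_1\}$, we conclude that $Y_{\bar s}/\lambda(\bar s)$ converges in law to $P_k^*(U)$. By \eqref{e:width}, we also have $\nu e^{c/\tau}\le\lambda(\bar s)\le e^{-c/\tau}$.

\emph{Step 4: Widening.} Fix a small $\eps>0$. For $\delta>\lambda(\bar s)$, let $r(\delta)$ be the first time after $\bar s$ at which
\begin{equation}\label{e:alt}
\lambda(s)=\delta,\qquad\text{or}\qquad\max_i|\xi_i(s)-x_i(\tau s)|=\eps,\qquad\text{or}\qquad\tau s=t_{k+1}+\eps .
\end{equation}
On $[\bar s,r(\delta)]$ we have $c\le\ds\log\lambda\le L$, and so $\int\lambda\le C\delta$.

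Let first $\delta=\delta_n\to0$. We apply \eqref{e:Y} and \eqref{e:duh} with initial time $\bar s$. Then $\Gamma$ is replaced by $\lambda/\lambda(\bar s)$ and $\Gamma_*$ by $1$, and $\nu\tau^{-2}=o(\lambda(\bar s))$. It follows that the peaks are narrow on $[\bar s,r(\delta)]$ and that $Y/\lambda$ changes by $o(1)$ in probability. By Lemma~\ref{lem:peaks}, the second alternative in \eqref{e:alt} does not occur for large $n$. By \eqref{e:width} and \eqref{e:tsplit},
\[
\tau\log\lambda(s)=\int_{t_{k+1}}^{\tau s}|f'(x_1)|\dd t+o(1),
\]
so the third does not occur either. If in addition $\tau\log\delta\to0$, we obtain for all $u\in(0,1)$
\begin{equation}\label{e:match}
\tau r(\delta)\to t_{k+1},\quad\rho_{r(\delta)}\to\bar\rho(t_{k+1}-),\quad\frac{Q^\rho(r(\delta),\theta u)-\xi_1(r(\delta))}{\delta}\to P_k^*(u).
\end{equation}

\emph{Step 5: Splitting.} Step~4 applies to every null sequence $\delta_n$, along every subsequence. Hence there is a fixed $\delta_0>0$ for which the first alternative in \eqref{e:alt} occurs for all large $n$. Let $r^*:=r(\delta_0)$. Since $0\le r^*-r(\tau)\le C\log(1/\tau)$, we have $\tau r^*\to t_{k+1}$. Along a subsequence, $\rho_{r^*+s}$ converges to an entire solution $\mu_s$ with quantile function $Q$. We may also assume that $\xi_1(r^*+s)\to\xi^\infty(s)$ and $\lambda(r^*+s)\to\lambda^\infty(s)>0$ for $s\le0$.

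Let $s_j\to-\infty$. Choose indices $n_j$ so large that $\tau_{n_j}s_j\to0$ and that, at $s=s_j$, the errors in these three limits are $o(\lambda^\infty(s_j))$. Along $n_j$ we have $r^*+s_j=r(\delta_j)$ with $\delta_j\to0$ and $\tau\log\delta_j\to0$. By \eqref{e:match},
\[
\mu_{s_j}\to\bar\rho(t_{k+1}-)\qquad\text{and}\qquad\frac{Q(s_j,\theta\,\cdot)-\xi^\infty(s_j)}{\lambda^\infty(s_j)}\to P_k^*\quad\text{in measure.}
\]
The functions are monotone and the limit is continuous, so the convergence is pointwise. Thus $\Pi_\theta Q(s,\cdot)\to P_k^*$ as $s\to-\infty$, and $\mu_s$ is the solution from Theorem~\ref{thm:split}.

For fixed $s$ we have $Q^\rho(r^*+s,\cdot)\to Q(s,\cdot)$ locally uniformly on $(0,\theta)$. Now let $s=s_n\to\infty$ sufficiently slowly. Then $\tau(r^*+s)\to t_{k+1}$ and $\rho_{r^*+s}\to\mu'$. If $\theta'=0$, we conclude as at the end of Step~2. Otherwise, \eqref{e:IH} holds for stage $k+1$ with
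\[
r:=r^*+s,\qquad\xi^0:=Q(s,\theta'/2),\qquad\lambda_0:=Q(s,3\theta'/4)-\xi^0 .
\]
This completes the induction. The convergence of $\sigma$ follows from \eqref{e:constraint}.
\end{proof}

\end{document}
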